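\documentclass[12pt]{amsart}

\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hvec}{\mathbf{h}}
\newcommand{\gvec}{\mathbf{g}}
\newcommand{\rvec}{\mathbf{r}}
\newcommand{\gam}{\boldsymbol{\gamma}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[$h$-vectors of simplicial cell balls]{A short proof of Murai's theorem on $h$-vectors of simplicial cell balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai, building on work of Kolins, described the $h$-vectors of simplicial cell balls by seven conditions.
We give a short proof of this theorem.
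The necessity is read off from one bilinear form on the space of functions on the facets.
For the sufficiency we attach simplices one at a time, so that every possible $h$-vector is realized by a shellable ball.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite poset with a least element $\hat 0$.
One calls $P$ \emph{simplicial} if $[\hat 0,\sigma]$ is a Boolean algebra for each $\sigma\in P$, and the rank of this Boolean algebra is written $\rank\sigma$.
Such a poset records the faces of a regular CW-complex whose cells are simplices \cite{Bj}.
When this complex is homeomorphic to a ball or a sphere, $P$ is a \emph{simplicial cell ball} or a \emph{simplicial cell sphere}.
Kolins \cite{Ko} determined the face numbers of simplicial cell balls of dimension at most $6$, and Murai \cite{Mu} did so in all dimensions.
The purpose of this paper is to give a simpler proof of Murai's theorem.

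Suppose that $P$ has dimension $d-1$, that is, the largest rank in $P$ is $d$.
Elements of ranks $1$, $d-1$ and $d$ are called \emph{vertices}, \emph{ridges} and \emph{facets}.
The face numbers of $P$ are encoded in its \emph{$h$-vector} $h(P)=(h_0,\dots,h_d)$, given by
\begin{equation}\label{eq:h}
\sum_{k=0}^d h_kt^k=\sum_{\sigma\in P}t^{\rank\sigma}(1-t)^{d-\rank\sigma}.
\end{equation}
Setting $t=1$ shows that $h_0+\dots+h_d$ counts the facets.

The model for Murai's theorem is the following result on spheres \cite{St,Ma}. We will not use it.

\begin{theorem}[Stanley, Masuda]\label{thm:sphere}
The $h$-vectors of simplicial cell $(d-1)$-spheres are the symmetric vectors in $\ZZ_{\ge0}^{d+1}$ with $h_0=1$ that have no zero entry or have an even sum.
\end{theorem}

For any $\gvec=(g_0,\dots,g_d)\in\ZZ^{d+1}$, put $g_{\le k}=g_0+\dots+g_k$ and $|\gvec|=g_{\le d}$, and let $\partial\gvec$ be the vector with entries
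$$
\partial g_k=\sum_{i=0}^k(g_i-g_{d-i})=g_{\le k}+g_{\le d-1-k}-|\gvec|\qquad(0\le k\le d-1).
$$
The second expression shows that $\partial g_k=\partial g_{d-1-k}$.
Here is the theorem, with the conditions numbered as in \cite[Theorem 1.2]{Mu}.

\begin{theorem}[Murai]\label{thm:main}
Let $\hvec=(h_0,\dots,h_d)\in\ZZ^{d+1}$ and $N=|\hvec|$.
A simplicial cell $(d-1)$-ball with $h$-vector $\hvec$ exists exactly when all of the following hold.
\begin{itemize}
\item[(1)] No entry of $\hvec$ is negative, $h_0=1$ and $h_d=0$.
\item[(2)] No entry of $\partial\hvec$ is negative.
\item[(3)] $N$ is even whenever $d$ is odd and $\partial h_n=0$ for some $1\le n\le d-2$.
\item[(4)] Whenever $\partial h_n=0$ with $1\le n\le d-2$, one has $h_{k-n+1}+\dots+h_k\ge\partial h_k$ for all $n\le k\le d-1$.
\item[(5)] $N$ is even whenever $\partial h_i=h_j=0$ with $i,j\ge1$ and $i+j\le d$.
\item[(6)] $N$ is even whenever $\partial h_n=0$ with $1\le n<\frac d2$ and $h_{\ell-n+1}+\dots+h_\ell-\partial h_\ell<n$ for some $n\le\ell\le d-n$.
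\item[(7)] $N$ is even whenever $\partial h_i=h_j=0$ with $0<i<\frac d2$ and $d-i<j<d$, and $\partial h_\ell\le\ell$ for some $0\le\ell\le d-j$.
\end{itemize}
\end{theorem}

The case $d=1$ is trivial, and we assume $d\ge2$.
Conditions (4) and (6) will always be handled through the identity
\begin{equation}\label{eq:slack}
h_{k-n+1}+\dots+h_k-\partial h_k=N-h_{\le k-n}-h_{\le d-1-k}.
\end{equation}

Kolins \cite{Ko} proved the necessity of (1)--(3) and of special cases of (4), (5) and (7), as well as the sufficiency when $\partial\hvec$ is positive or $N$ is even.
The rest is due to Murai, and we know of no other proof of the full theorem.
Murai obtains the parity conditions by coning off the boundary, applying Masuda's results to two spheres, and studying the ideal of interior faces as a Cohen--Macaulay module.
We replace these steps by one lemma about a filtered algebra with a bilinear form, from which each of (3)--(7) follows in a few lines.
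For the sufficiency, Murai glues constructible balls along an auxiliary shellable ball, and then adds two families of facets along two parts of the boundary while tracking their changing sizes.
We need only one part of the boundary, of constant size, and every step attaches a single simplex.
As a by-product, the ball in Theorem~\ref{thm:main} can be chosen shellable.

We keep several ideas of \cite{Ko,Mu}: the partial products of $d$ linear forms in the necessity proof, and, in the sufficiency proof, the attachment of facets in pairs, the division into three cases, and the $h$-vector of the initial ball in the last case.
The linear form behind our bilinear form comes from Masuda's index map \cite[Section 4]{Ma}, a version of Brion's integration map \cite{Br}.
Karu and Xiao \cite[Section 2]{KX} describe the latter as a weighted sum of values, and use it in characteristic $2$, where no orientation is needed.

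Section 2 proves that the conditions are necessary, and Section 3 proves that they are sufficient.

\section{Proof of necessity}

Fix an infinite field $K$ of characteristic $2$.
The \emph{face ring} $K[P]$ of a simplicial poset $P$ is the graded commutative $K$-algebra with a generator $x_\sigma$ of degree $\rank\sigma$ for each $\sigma\in P$, subject to $x_{\hat0}=1$ and
$$
x_\sigma x_\rho=x_{\sigma\wedge\rho}\sum_\tau x_\tau .
$$
Here $\tau$ ranges over the minimal common upper bounds of $\sigma$ and $\rho$, and the right side is $0$ if there are none.
If $Q\subset P$ is an order ideal, then $K[Q]=K[P]/(x_\rho:\rho\notin Q)$.
For $Q=[\hat0,\sigma]$ this is the polynomial ring on the vertex set $\bar\sigma$ of $\sigma$, in which $x_\sigma=\prod_{v\in\bar\sigma}x_v$.

We take two standard facts from the literature.
\begin{itemize}
\item[(F1)] If $P$ is a simplicial cell ball or sphere of dimension $d-1$, then $K[P]$ is Cohen--Macaulay. More precisely, for general linear forms $\theta_1,\dots,\theta_d$ it is a free $K[\theta_1,\dots,\theta_d]$-module, with a homogeneous basis that has $h_k(P)$ elements of degree $k$ \cite[Section 3]{St}.
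\item[(F2)] If $P$ is a simplicial cell $(d-1)$-ball with $h$-vector $\hvec$, then $h_d=0$ and each ridge lies in one or two facets. The ridges of the first kind generate the boundary $\partial P$, a simplicial cell $(d-2)$-sphere whose $h$-vector is $\partial\hvec$ \cite[Sections 1 and 3]{Ko}.
\end{itemize}
Conditions (1) and (2) are immediate from these facts.
For the rest of the section, $P$ is a simplicial cell $(d-1)$-ball with $h$-vector $\hvec$ and $N=|\hvec|$ facets.
Let $V\cong K^N$ be the algebra of $K$-valued functions on the set of facets.

\begin{lemma}\label{lem:key}
There are subspaces $K\cdot1=V_0\subset V_1\subset\cdots$ of $V$ with $V_aV_b\subset V_{a+b}$, and a linear map $\varphi:V\to K$, such that:
\begin{itemize}
\item[(a)] $\dim V_k=h_{\le k}$ for $0\le k\le d$.
\item[(b)] The bilinear form $(f,g)\mapsto\varphi(fg)$ on $V$ is nondegenerate.
\item[(c)] Its restriction to $V_k\times V_{d-1-k}$ has rank at most $\partial h_k$ for $0\le k\le d-1$.
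\item[(d)] If $N$ is odd, then $\varphi$ is nonzero on some product of $d$ elements of $V_1$. If $dN$ is odd, then $\varphi$ is nonzero on some product of $d-1$ elements of $V_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose general linear forms $\theta_1,\dots,\theta_d\in K[P]$.
For a set $U$ of $k$ vertices, where $k\in\{d-1,d\}$, let $D(U)\neq0$ be the determinant of the coefficients of the $x_v$, $v\in U$, in $\theta_1,\dots,\theta_k$.
There are no signs to choose in characteristic $2$.
For a facet $F$, define a point $p_F\in K^{\bar F}$ by
$$
p_F(v)=D(\bar F\setminus\{v\})/D(\bar F)\ne0\qquad(v\in\bar F).
$$
By Cramer's rule, $\theta_1,\dots,\theta_{d-1}$ vanish at $p_F$ and $\theta_d$ takes the value $1$.
Restricting to each polynomial ring $K[[\hat0,F]]$ and evaluating at $p_F$ gives an algebra homomorphism $\varepsilon:K[P]\to V$.
Explicitly, $\varepsilon(x_\sigma)(F)$ equals $\prod_{v\in\bar\sigma}p_F(v)$ if $\sigma\le F$, and $0$ otherwise.
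Put
$$
V_k=\varepsilon(K[P]_k),\qquad
\varphi(f)=\sum_F\frac{f(F)}{D(\bar F)\prod_{v\in\bar F}p_F(v)},\qquad
\psi=\varphi\circ\varepsilon .
$$
Clearly $V_aV_b\subset V_{a+b}$, and $V_k\subset V_{k+1}$ because $\varepsilon(\theta_d)=1$.
For a set $U$ of $d-1$ or $d$ vertices, and for a ridge $\tau$, the definitions give
\begin{equation}\label{eq:count}
\psi\Big(\prod_{v\in U}x_v\Big)=\frac{\#\{F:\bar F\supset U\}}{D(U)},
\qquad
\psi(x_\tau)=\frac{\#\{F:F>\tau\}}{D(\bar\tau)}.
\end{equation}

(a) The function $\varepsilon(x_F)$ is nonzero exactly at $F$, so $\varepsilon$ is onto.
Since each $\varepsilon(\theta_i)$ is a constant, the $N$ basis elements in (F1) are mapped to a spanning set of $V$, hence to a basis.
The images of those of degree at most $k$ span $V_k$.

(b) The form is diagonal with nonzero weights.

(c) Let $\Theta$ be the ideal $(\theta_1,\dots,\theta_{d-1})$, on which $\psi$ vanishes.
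We claim that $\psi(x_\sigma f)=0$ if $\sigma\notin\partial P$ and $f$ is homogeneous of degree $d-1-\rank\sigma$.
We use induction on $\deg f$.
If $\deg f=0$, then $\sigma$ is a ridge in two facets, and \eqref{eq:count} applies.
Let $\deg f>0$.
As $\sigma$ has fewer than $d-1$ vertices, $\theta_1,\dots,\theta_{d-1}$ span the linear forms of the polynomial ring $K[[\hat0,\sigma]]$.
Hence $f\in\Theta+(x_\rho:\rho\not\le\sigma)$, and the defining relations give
$$
x_\sigma f\in\Theta+(x_\tau:\tau>\sigma).
$$
No such $\tau$ lies in $\partial P$, so the claim follows by induction.

Thus in degree $d-1$ the map $\psi$ factors through $B=K[\partial P]/\Theta K[\partial P]$.
The pairing $\psi(fg)$ on $K[P]_k\times K[P]_{d-1-k}$ therefore factors through $B_k\times B_{d-1-k}$.
By (F1) and (F2), $\dim B_k=\partial h_k$.

(d) The integers $\#\{F:\bar F\supset U\}$ add up to $N$ as $U$ ranges over the sets of $d$ vertices, and to $dN$ as $U$ ranges over the sets of $d-1$ vertices.
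An odd sum has an odd term, and \eqref{eq:count} finishes the proof.
\end{proof}

The count in (d) follows \cite[Section 5]{Ma}, and the induction in (c) is a form of the usual spanning argument for face rings, as in \cite[Proposition 5]{MR}.

Each of the conditions (3)--(7) assumes that $\partial\hvec$ has a zero entry, so fix any $n$ with $\partial h_n=0$.
By (c),
\begin{equation}\label{eq:orth}
\varphi(V_nV_{d-1-n})=0 .
\end{equation}
Splitting off the first $n$ factors of a product, we obtain
\begin{equation}\label{eq:prod}
\varphi(z_1\cdots z_aV_b)=0\quad\text{if } z_1,\dots,z_a\in V_1,\ a\ge n\text{ and }a+b\le d-1.
\end{equation}
Since $1\in V_1$, a product can be padded with factors equal to $1$.
In particular,
\begin{equation}\label{eq:short}
\varphi\text{ vanishes on every product of at most $d-1$ elements of }V_1.
\end{equation}
Note also that, by (b), the dimensions of two orthogonal subspaces of $V$ add up to at most $N$.

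\subsection{Proof of (3) and (4)}

By \eqref{eq:short} and (d), the number $dN$ is even. This is (3).

For $n\le k\le d-1$ we have $V_{k-n}V_{d-1-k}\subset V_{d-1-n}$, so $V_{k-n}$ and $V_{d-1-k}$ are orthogonal by \eqref{eq:orth}.
Hence $h_{\le k-n}+h_{\le d-1-k}\le N$, which is (4) by \eqref{eq:slack}.

\subsection{Proof of (5), (6) and (7)}

We prove the contrapositives, so let $N$ be odd.
By (d) there are $y_1,\dots,y_d\in V_1$ with $\varphi(y_1\cdots y_d)\ne0$.
For $0\le k\le d$ put
$$
u_k=y_1\cdots y_k\in V_k,\qquad u_k'=y_{k+1}\cdots y_d,
$$
so that $\varphi(u_ku_k')\ne0$.

\emph{Condition (5).}
Let $1\le k\le d-n$.
Then $u_k'$ has at least $n$ factors, so it is orthogonal to $V_{k-1}$ by \eqref{eq:prod}.
It is not orthogonal to $u_k$.
Hence $u_k\in V_k\setminus V_{k-1}$, and $h_k>0$.

\emph{Condition (6).}
Let $n\le\ell\le d-n$.
By what we just proved, $V_{\ell-n}$ and $u_{\ell-n+1},\dots,u_\ell$ span a space of dimension $h_{\le\ell-n}+n$.
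This space is orthogonal to $V_{d-1-\ell}$.
We saw this for $V_{\ell-n}$ in the proof of (4), and for the $u_k$ it is \eqref{eq:prod} with $a=\ell$, after padding.
Hence $N-h_{\le\ell-n}-h_{\le d-1-\ell}\ge n$, as required by \eqref{eq:slack}.

\emph{Condition (7).}
Let $h_j=0$ and $0\le\ell\le d-j$.
Then $V_1V_{j-1}\subset V_j=V_{j-1}$, so every product of elements of $V_1$ lies in $V_{j-1}\subset V_{d-1-\ell}$.
In particular $u_0',\dots,u_\ell'\in V_{d-1-\ell}$, while $u_0,\dots,u_\ell\in V_\ell$.
By \eqref{eq:short}, $\varphi(u_au_b')=0$ for $a<b$.
So the matrix $(\varphi(u_au_b'))_{0\le a,b\le\ell}$ is triangular with nonzero diagonal, and (c) gives $\partial h_\ell\ge\ell+1$.

This completes the proof of necessity.

\section{Proof of sufficiency}

The construction has three steps.
We start from a simplex or from a ball with $d$ facets (Lemma~\ref{lem:seed}).
We then add facets in pairs (Lemma~\ref{lem:pair}), keeping a piece of the boundary of a fixed shape.
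Finally, if necessary, we attach one more facet along that piece.

Let $\ee_0,\dots,\ee_d$ be the standard basis of $\ZZ^{d+1}$, and write $[k]=\{1,\dots,k\}$.
All balls in this section are simplicial cell $(d-1)$-balls.

\begin{definition}
Let $1\le k\le d$.
A \emph{window of size $k$} in a ball $P$ is an order ideal of $\partial P$ isomorphic to
$\{S\subset[d]:S\not\supset[k]\}$, the complex generated by $k$ ridges of a simplex.
\end{definition}

A simplex has $h$-vector $\ee_0$ and has windows of all sizes.
Given a window of size $k<d$ in $P$, we can \emph{attach} a new simplex on $[d]$ by identifying its faces $S\not\supset[k]$ with those of the window.
The new faces are the sets containing $[k]$, so by \eqref{eq:h} the $h$-vector increases by $\ee_k$.

A simplicial poset is \emph{shellable} if its facets are its only maximal elements and can be ordered so that each one after the first meets the union of its predecessors in a nonempty union of ridges.
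If in a shellable simplicial poset every ridge lies in at most two facets and some ridge lies in only one, then the poset is a ball \cite[Proposition 4.3]{Bj}.
Hence attaching a simplex to a shellable ball, along a window of size less than $d$, produces a shellable ball.

The first lemma is a special case of \cite[Lemma 3.6]{Mu}, which goes back to the proof of \cite[Theorem 16]{Ko}.

\begin{lemma}\label{lem:pair}
Let $i,j\ge1$ and $i\le w\le i+j\le d$.
If a shellable ball $P$ has a window of size $w$, then so does some shellable ball with $h$-vector $h(P)+\ee_i+\ee_j$.
\end{lemma}

\begin{proof}
Denote the faces of the window by $L(S)$, where $S\subset[d]$ and $S\not\supset[w]$.
Attach a simplex $A$ by setting $A(S)=L(S)$ for $S\not\supset[i]$.
Then attach a simplex $B$ by setting $B(S)=A(S)$ for $S\not\supset\{i+1,\dots,i+j\}$.
These attachments are along windows of sizes $i$ and $j$.

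Consider the faces $B(S)$ with $S\not\supset[i]$ and the faces $L(S)$ with $S\not\supset[w]\setminus[i]$.
If $S$ satisfies both conditions, then $L(S)=A(S)=B(S)$, because $w\le i+j$.
Faces with different labels $S$ are distinct.
So we obtain an order ideal with exactly one face for each $S\not\supset[w]$.
Its ridges were used in neither attachment, so it is a window of size $w$.
\end{proof}

We regard a vector $\rvec\in\ZZ_{\ge0}^{d+1}$ as the multiset in which $k$ occurs $r_k$ times.
To apply Lemma~\ref{lem:pair}, we pair its smallest element with its largest, and so on inwards.

\begin{lemma}\label{lem:sort}
Let $\rvec=\ee_{i_1}+\dots+\ee_{i_M}$ with $i_1\le\dots\le i_M$, and let $1\le w\le d$.
\begin{itemize}
\item[(i)] If $\partial\rvec\ge0$, then $i_p+i_{M+1-p}\le d$ for all $p$.
\item[(ii)] If $r_{\le a}+r_{\le b}\le|\rvec|$ for all $a,b\ge0$ with $a+b=w-1$, then $i_p+i_{M+1-p}\ge w$ for all $p$.
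\end{itemize}
\end{lemma}

\begin{proof}
Put $x=i_p$ and $y=i_{M+1-p}$.
If $x+y>d$, then $r_{\le x-1}\le p-1$ and $r_{\le d-x}\le M-p$, so $\partial r_{x-1}<0$.
If $x+y<w$, then $r_{\le x}\ge p$ and $r_{\le w-1-x}\ge M+1-p$, and these add up to more than $M$.
\end{proof}

\begin{corollary}\label{cor:finish}
Let $P$ be a shellable ball with a window of size $w$, where $\frac d2\le w<d$.
Suppose that $\rvec\in\ZZ_{\ge0}^{d+1}$ satisfies the hypotheses of (i) and (ii) in Lemma~\ref{lem:sort}, that $r_0=0$, and that $|\rvec|$ is even.
Then $h(P)+\rvec+\ee_w$ is the $h$-vector of a shellable ball.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:sort} splits $\rvec$ into pairs $i\le j$ with $w\le i+j\le d$, and then $1\le i\le\frac d2\le w$.
Apply Lemma~\ref{lem:pair} to each pair, and attach a last simplex along the window.
\end{proof}

The next lemma takes the place of \cite[Lemmas 3.10 and 3.11]{Mu}.

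\begin{lemma}\label{lem:seed}
Let $1\le w\le d$, and let $c_1,\dots,c_d$ be integers with $c_q=q-1$ for $q\le w$ and $1\le c_q\le c_{q-1}+1$ for $q\ge2$.
Then some shellable ball with $h$-vector $\ee_{c_1}+\dots+\ee_{c_d}$ has a window of size $w$.
\end{lemma}

\begin{proof}
Let $X=\{0,1,\dots,d\}$.
For $q\in[d]$, let $F_q$ be a simplex whose faces are labelled by the subsets of $X\setminus\{q\}$.
We start with $F_1$ and attach $F_2,\dots,F_d$ in turn, identifying only faces with equal labels.
Call $F_p$ and $F_{p'}$ \emph{adjacent} if their ridges labelled $X\setminus\{p,p'\}$ have been identified.
Any two of their faces with equal labels then coincide.

Suppose that at some stage the simplices $F_p$, for $p$ in a nonempty set $I$, are pairwise adjacent, and that $x\in X$ is not the index of a simplex already present.
Then their ridges labelled $X\setminus\{p,x\}$ generate a window of size $\#I$.
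Indeed, each of these labels occurs in only one simplex present, so the ridges lie on the boundary.
By adjacency, the ideal they generate has exactly one face for each label $S\subset X\setminus\{x\}$ with $S\not\supset I$.

Let $I_q=\{q-c_q,\dots,q\}$, so that $I_1=\{1\}$.
Assume that $F_1,\dots,F_{q-1}$ are present and that the $F_p$ with $p\in I_{q-1}$ are pairwise adjacent.
Since $c_q\le c_{q-1}+1$, the set $I=I_q\setminus\{q\}$ is contained in $I_{q-1}$.
Taking $x=q$ above gives a window of size $c_q\le q-1<d$, and we attach $F_q$ along it according to the labels.
This adds $\ee_{c_q}$ to the $h$-vector and makes the $F_p$ with $p\in I_q$ pairwise adjacent, so the construction continues.
At the end, $I=I_w=[w]$ and $x=0$ give a window of size $w$.
\end{proof}

\begin{remark}
This ball is the cone over the simplicial poset $P_G$ of Abe and Murai \cite{AM}, where $G$ is the chordal graph on $[d]$ with edges $\{p,q\}$ for $q-c_q\le p<q$.
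They show that $P_G$ is a ball or a sphere exactly when the graphic arrangement of $G$ is free. We do not need this result.
\end{remark}

\begin{theorem}\label{thm:suff}
Every $\hvec\in\ZZ^{d+1}$ satisfying (1)--(7) is the $h$-vector of a shellable ball.
\end{theorem}

\begin{proof}
\emph{Case 1: $\partial\hvec$ has no zero entry.}
Write $\rvec=\hvec-\ee_0=\ee_{i_1}+\dots+\ee_{i_M}$ with $1\le i_1\le\dots\le i_M<d$.
We may assume $M>0$. Put $w=i_{\lceil M/2\rceil}$.
Since $\partial r_k=\partial h_k-1\ge0$, Lemma~\ref{lem:sort}(i) gives
$$
i_p\le w\le i_p+i_{M+1-p}\le d\qquad(1\le p\le M/2).
$$
Start from a simplex and apply Lemma~\ref{lem:pair} to these pairs.
If $M$ is odd, the unpaired element is $w$, and we attach one more simplex along the window.
\medskip

In the other two cases, let $n$ be the least index with $\partial h_n=0$, and put $w=d-n$.
As $\partial h_0=1$ and $\partial\hvec$ is symmetric, we have $1\le n\le\frac{d-1}2$, and so $\frac d2<w<d$.
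We will apply Corollary~\ref{cor:finish}.
By symmetry, the inequality $\partial r_k\ge0$ has to be checked only for $k\le\frac{d-1}2$, and from now on $k$ lies in this range.
Deleting an element $x\ge w$ from a multiset raises the $k$-th entry of $\partial$ by $1$ if $x\ge d-k$, and leaves it unchanged otherwise.
\medskip

\emph{Case 2: $\partial\hvec$ has a zero entry and $N$ is even.}
From $h_n-h_w=\partial h_n-\partial h_{n-1}<0$ we get $h_w\ge1$, so $\rvec=\hvec-\ee_0-\ee_w$ is non-negative.
The entry $\partial r_k$ equals $\partial h_k-1$ for $k<n$ and $\partial h_k$ for $k\ge n$, so $\partial\rvec\ge0$.
If $a,b\ge0$ and $a+b=w-1$, then (4) and \eqref{eq:slack} give $h_{\le a}+h_{\le b}\le N$.
Hence $r_{\le a}+r_{\le b}\le N-2=|\rvec|$, and Corollary~\ref{cor:finish} applies with $P$ a simplex.
\medskip

\emph{Case 3: $\partial\hvec$ has a zero entry and $N$ is odd.}
By (3), $d$ is even.
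Let $h_{m+1}$ be the first zero entry of $\hvec$, and put $s=d-m$.
By (5) we have $w\le m<d$, that is, $1\le s\le n$.
Moreover $\partial h_k\ge k+1$ for $k<s$.
This is trivial if $s=1$, and otherwise it is (7) with $i=n$ and $j=m+1$.

The vector $\gvec=\hvec-(\ee_0+\dots+\ee_m)$ is non-negative, and $\partial g_k=\partial h_k-\min\{k+1,s\}$.
Therefore
\begin{equation}\label{eq:g}
\partial g_k\ge0\ \text{ for }k<s,\qquad
\partial g_k\ge1-s\ \text{ for }k<n,\qquad
\partial g_n=-s.
\end{equation}
Since $\partial g_{k-1}-\partial g_k=g_{d-k}-g_k\le g_{d-k}$, it follows that
$$
g_w\ge\partial g_{n-1}-\partial g_n\ge1,\qquad
g_w+\dots+g_m\ge\partial g_{s-1}-\partial g_n\ge s.
$$
So we can delete from $\gvec$ one copy of $w$, and then the $s-1$ largest of the remaining elements in the interval $[w,m]$.
Let $\gam$ be the multiset of these $s-1$ elements, and let $\rvec$ be what is left. Then
$$
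\hvec=(\ee_0+\dots+\ee_m+\gam)+\rvec+\ee_w .
$$
The multiset in parentheses has $m+s=d$ elements, and in increasing order they satisfy the hypothesis of Lemma~\ref{lem:seed}.
Thus it is the $h$-vector of a shellable ball with a window of size $w$.
Also $r_0=0$, and $|\rvec|=N-d-1$ is even.
To apply Corollary~\ref{cor:finish}, it remains to check the two hypotheses of Lemma~\ref{lem:sort}.

(i) If $k<s$, then $\partial r_k\ge\partial g_k\ge0$.
If $k\ge n$, then all $s$ deleted elements are at least $d-k$, so $\partial r_k=\partial g_k+s=\partial h_k\ge0$. In particular $\partial r_n=0$.
Now let $s\le k<n$.
If all elements of $\gam$ are at least $d-k$, then $\partial r_k=\partial g_k+s-1\ge0$ by \eqref{eq:g}.
If not, then by the choice of $\gam$ no element of $\rvec$ lies in $[d-k,m]$, and
$$
\partial r_k=\partial r_{s-1}+r_s+\dots+r_k\ge0 .
$$

(ii) Let $a+b=w-1$ with $0\le a\le b$.
If $a\le n$, then
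$$
r_{\le a}+r_{\le b}\le r_{\le n}+r_{\le d-1-n}=|\rvec|+\partial r_n=|\rvec|.
$$
If $a>n$, then $\ell=a+n=d-1-b$ satisfies $n\le\ell\le d-n$, so (6) and \eqref{eq:slack} give $h_{\le a}+h_{\le b}\le N-n$.
In passing from $\hvec$ to $\rvec$ we removed exactly one copy of each integer from $0$ to $w-1$. Hence
$$
r_{\le a}+r_{\le b}=h_{\le a}+h_{\le b}-(w+1)\le N-d-1=|\rvec| .
$$
This finishes the proof, and with it the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
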